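\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{xspace,tikz}

\newcommand{\pname}[1]{\textsc{#1}}
\newcommand{\spc}{\pname{$r$-SPC}\xspace}
\newcommand{\hd}{\pname{$r$-HD}\xspace}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{On Hitting Shortest Paths:\newline
a Short Hardness Proof for Highway Dimension Problems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On Hitting Shortest Paths}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\keywords{highway dimension, shortest path cover, hitting set, W[1]-hardness}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \pname{$r$-Shortest Path Cover} (\spc) and \pname{$r$-Highway
Dimension} (\hd) problems, in which the shortest paths of length in $(r,2r]$
have to be hit using few vertices per ball of radius~$2r$. Blum, Disser,
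Feldmann, Gupta, and Zych-Pawlewicz [IPEC~2022] proved that both problems are
W[1]-hard parameterized by the solution value~$k$, even when $2r$ is the radius
of the graph.

We give a much shorter proof of this theorem, in two independent steps. The
first shows that hitting a \emph{prescribed} family of unique shortest paths is
W[1]-hard, and its only gadget is a cycle. The second shows that any such family
can be turned into the family of \emph{all} shortest paths of length in
$(r,2r]$, apart from paths through one additional vertex. The resulting graphs
have unique shortest paths, and the same reduction excludes running time
$f(k)\cdot|I|^{o(k/\log k)}$ on instances of size $|I|$ under ETH.
\end{abstract}

\section{Introduction}

The subject of this paper is the task of hitting shortest paths with few
vertices. Let $G$ be an undirected graph with positive edge lengths, encoded in
binary. We write $\ell(P)$ for the length of a path~$P$, and $B_r(v)$ for the
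set of vertices at distance at most $r$ from~$v$. A path is a \emph{unique
shortest path} if every other path with the same endpoints is strictly longer. A
vertex set \emph{hits} a family $\cQ$ of paths if it contains a vertex of each
of them, and $\tau(\cQ)$ is the minimum size of such a set. For $r>0$, let
$\cP_r$ consist of all shortest paths of $G$ with length in~$(r,2r]$. The
\pname{$r$-Shortest Path Cover} and \pname{$r$-Highway Dimension} problems ask
for the values
\begin{align*}
&\min_{X\text{ hits }\cP_r}\ \max_{v\in V(G)}\ |X\cap B_{2r}(v)|, \tag{\spc}\\
&\max_{v\in V(G)}\ \tau\bigl(\{P\in\cP_r\mid P\text{ meets }B_{2r}(v)\}\bigr).
\tag{\hd}
\end{align*}
In the decision versions we are given $G$, $r$, and an integer $k$, and the
question is whether the value is at most~$k$.

\subparagraph*{Shortest Path Cover and Highway Dimension.}
Both problems stem from the model of transportation networks due to Abraham et
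al.~\cite{AFGW10}: in the variant used here, the \emph{highway dimension} of $G$
is the largest value of \hd over all~$r$. Exhaustive search solves \hd in
$n^{O(k)}$ time on $n$-vertex graphs. Blum et al.~\cite[Theorem~6]{BDFGZ22}
showed that neither problem is likely to be fixed-parameter tractable, even when
$2r$ is the radius of the graph. Our main contribution is a short proof of their
theorem, which also yields uniqueness of shortest paths.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Parameterized by the solution value $k$, the problems \hd and \spc are
\textup{W[1]}-hard, even on graphs of radius exactly $2r$ in which all shortest
paths are unique.
\end{restatable}

The proof uses no external result other than the W[1]-hardness of
\pname{Multicoloured Clique}. Like the original, it concerns a single scale~$r$,
and so it does not decide whether the highway dimension itself can be computed
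in FPT time.

\subparagraph*{Prescribed Shortest Paths.}
The difficulty in proving \cref{thm:main} is that a reduction cannot choose
$\cP_r$ freely: each edge added for one purpose creates further shortest paths,
and these must be hit too. In~\cite{BDFGZ22} this is handled inside the
construction. Each gadget there consists of four interconnected paths and is
copied $q^2$ times, where $q$ is the size of the clique sought. Three dummy hubs
absorb unwanted paths, and the remaining paths are checked by a case analysis.

We avoid this analysis by first allowing the reduction to name the paths that
have to be hit.

\begin{restatable}{theorem}{pathsThm}\label{thm:paths}
Given a graph with positive integer edge lengths, a family $\cQ$ of unique
shortest paths in it, and a parameter $k$, it is \textup{W[1]}-hard to decide
whether $\tau(\cQ)\le k$.
\end{restatable}

We then dispose of all other shortest paths by an argument that does not depend
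on the structure of the graph (\cref{lem:isolate}). Pendant edges extend the
prescribed paths to a common length $L$ that no other path has. The shorter
paths are excluded by setting $r=L-1$, and the longer ones are bypassed through
a universal vertex.

\subparagraph*{Running Time.}
Our reduction increases the parameter from $q$ to $O(q^2)$, compared to
$\Theta(q^4)$ in~\cite{BDFGZ22}. It also applies to sparse patterns in place of
cliques. Under the Exponential Time Hypothesis (ETH), exhaustive search for \hd
is therefore optimal up to a logarithmic factor in the exponent.

\begin{restatable}{theorem}{ethThm}\label{thm:eth}
Unless \textup{ETH} fails, neither \hd nor \spc can be solved in time
$f(k)\cdot|I|^{o(k/\log k)}$ for any function $f$, where $|I|$ is the input
size. This holds even on the graphs of \cref{thm:main}.
\end{restatable}

\subsection{Related Work}

The closest work is that of Blum et al.~\cite{BDFGZ22}, and several of our
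ingredients are taken from it. They encode an edge by hubs in matching positions
on cycles, sort the edges by one endpoint, and synchronize gadgets by paths that
miss these hubs precisely when a given edge or vertex is encoded. They also
create shortcuts through a dummy hub that is forced by pendant edges. What we
add is the separation into two steps, \cref{lem:isolate}, and the smaller
construction that these make possible.

Bringmann et al.~\cite{BKMN16} prove W[1]-hardness of \pname{Hitting Set} for
VC-dimension~$2$, together with a lower bound of the form given in
\cref{thm:eth}. Their reduction already has a tight budget over disjoint ground
sets, cyclic constraints that force equal indices, and sets made of a prefix, a
suffix, and one further element. The combinatorics of \cref{sec:paths} follows
the same pattern. Unique shortest paths have VC-dimension at
most~$2$~\cite{ADFGW11}, but the sets in~\cite{BKMN16} are not realized as
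shortest paths. Feldmann et al.~\cite{FFKP18} use a universal vertex to show
that computing the highway dimension is NP-hard. Breaking ties by powers of two,
as we do in \cref{sec:hd}, is folklore.

Jansen~\cite{Jansen17} studies hitting a given family of arbitrary paths under
structural parameters. Aravind and Saxena~\cite{AS24} and Gima et
al.~\cite{GKOOT25} consider the problem of hitting at least one shortest path
for each given pair of vertices. This is W[2]-hard in the solution
size~\cite{AS24}, but there a pair may be joined by many shortest paths, so
\cref{thm:paths} does not follow.

\section{Hardness of Hitting Prescribed Paths}\label{sec:paths}

We begin with the problem in which the paths are part of the input.

\pathsThm*

We reduce from \pname{Multicoloured Clique}. Its input is a graph $H$ whose
vertices are partitioned into independent sets $V_1,\dots,V_q$, and the question
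is whether $H$ has a clique with one vertex in each~$V_i$. This is W[1]-hard
parameterized by~$q$~\cite{FHRV09,Pietrzak03}. For $i\ne j$ let $E_{ij}=E_{ji}$
be the set of edges between $V_i$ and~$V_j$. We assume that $q\ge2$ and that no
$E_{ij}$ is empty, since otherwise the instance is trivial. By replacing $H$
with two disjoint copies of itself, we may also assume that no vertex is
incident with all edges of a set~$E_{ij}$. In particular $|E_{ij}|\ge 2$.

Let $N=|V(H)|+|E(H)|$. We construct a graph $G$ and a family $\cQ$ consisting of
the following three kinds of paths.

\begin{description}
\item[Class paths.] We call the sets $V_i$ and $E_{ij}$ \emph{classes}. The
elements of each class become vertices of~$G$, and we join them in any order
into a \emph{class path} with edges of length~$N$.

\item[Windows.] For each ordered pair $(i,j)$ with $i\ne j$, list $E_{ij}$ as
$e_1,\dots,e_m$ so that edges with the same endpoint in $V_i$ are consecutive.
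Add a cycle $C_{ij}$ on new vertices $a_1,\dots,a_m,b_1,\dots,b_m$, in this
order, with edges of length~$1$. A \emph{window} is a path on $m$ consecutive
vertices of~$C_{ij}$. (The symbols $m,e_x,a_x,b_x$, and $I(t)$ below, depend on
the pair $(i,j)$, which will be clear from the context.)

\item[Test paths.] For each ordered pair $(i,j)$ and each $t\in V_i\cup E_{ij}$,
let $I(t)$ be the set of indices $x$ such that $t$ is $e_x$ or an endpoint
of~$e_x$. If $I(t)$ is not empty, then it is an interval
$\{\alpha,\dots,\beta\}\ne\{1,\dots,m\}$, and we define the \emph{test path}
\[
T_{ij}(t)\;=\;t,\ a_{\beta+1},\dots,a_m,\ b_1,\dots,b_{\alpha-1}.
\]
Its first edge, from $t$ to $C_{ij}$, is added to $G$ with length $N^2$ and is
called a \emph{link}.
\end{description}

The construction takes polynomial time and is illustrated in \cref{fig:cycle}.
By definition,
\begin{equation}\label{eq:test}
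T_{ij}(t)\text{ avoids both $a_x$ and $b_x$}\quad\Longleftrightarrow\quad
x\in I(t).
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=1pt,
minimum size=6mm}]
\draw (0,0) circle (1.5);
\draw[line width=2pt] (54:2.7) -- (54:1.5) arc (54:-18:1.5);
\foreach \x in {1,3,4,5}{
  \node at ({198-36*\x}:1.5) {$a_{\x}$};
  \node at ({18-36*\x}:1.5) {$b_{\x}$};}
\node[fill=black!25] at (126:1.5) {$a_2$};
\node[fill=black!25] at (-54:1.5) {$b_2$};
\node at (54:2.7) {$t$};
\end{tikzpicture}
\caption{A cycle with $m=5$ and the test path (bold) of a vertex $t$ with
$I(t)=\{2,3\}$. A hitting set that contains only $a_2$ and $b_2$ from the cycle
must contain~$t$.}\label{fig:cycle}
\end{figure}

\begin{lemma}\label{lem:unique}
Every path in $\cQ$ is a unique shortest path of $G$.
\end{lemma}

\begin{proof}
Without its links, $G$ is the disjoint union of the class paths and the cycles.
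Class paths and windows have length less than $N^2$, so any path containing a
link is longer. This settles the class paths. For a window, which has $m-1$
edges, the only other candidate is the opposite way around its cycle, which has
$m+1$ edges.

A test path $T_{ij}(t)$ has fewer than $m<N$ cycle edges, and thus length less
than $N^2+N$. Let $P$ be a path with the same endpoints that is no longer. It
needs a link to get from $t$ to~$C_{ij}$, so it contains neither a second link
nor an edge of a class path. Hence $P$ starts with the only link between $t$ and
$C_{ij}$ and then stays on this cycle. As $T_{ij}(t)$ takes the strictly shorter
way around the cycle, $P=T_{ij}(t)$.
\end{proof}

We allow one vertex per class and two per cycle, that is, we set
$k=q+5\binom q2$.

\begin{lemma}\label{lem:clique}
The graph $H$ has a clique with one vertex in each $V_i$ if and only if
$\tau(\cQ)\le k$.
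\end{lemma}

\begin{proof}
Suppose that $v_1\in V_1,\dots,v_q\in V_q$ form a clique. Let $X$ contain the
vertices and edges of this clique and, from each cycle $C_{ij}$, the vertices
$a_x$ and $b_x$ for which $e_x=v_iv_j$. Then $|X|=k$ and $X$ hits every class
path. It hits every window, since deleting $a_x$ and $b_x$ from $C_{ij}$ leaves
two paths on $m-1$ vertices. By~\eqref{eq:test}, a test path $T_{ij}(t)$
contains $a_x$ or $b_x$ unless $x\in I(t)$, and in that case
$t\in\{v_i,v_iv_j\}\subseteq X$.

Conversely, let $X$ hit $\cQ$ with $|X|\le k$. The class paths, together with
the two windows $a_1,\dots,a_m$ and $b_1,\dots,b_m$ of each cycle, are $k$
disjoint paths in~$\cQ$. So $X$ contains exactly two vertices of each cycle and
exactly one element of each class, say $v_i\in V_i$ and
$f_{ij}=f_{ji}\in E_{ij}$.

Consider a cycle $C_{ij}$. Its $2m-2$ vertices outside $X$ form at most two
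paths, neither of which contains a window. There are thus two such paths, with
exactly $m-1$ vertices each, which means that $X$ meets $C_{ij}$ in
$\{a_x,b_x\}$ for some~$x$. Let $v$ be the endpoint of $e_x$ in~$V_i$. Since $x$
lies in $I(e_x)$ and in $I(v)$, it follows from~\eqref{eq:test} that $X$ can hit
$T_{ij}(e_x)$ only in $e_x$, and $T_{ij}(v)$ only in~$v$. Hence $e_x=f_{ij}$ and
$v=v_i$, so $v_i$ is an endpoint of~$f_{ij}$. The cycle $C_{ji}$ shows in the
same way that $v_j$ is an endpoint of~$f_{ij}$. Therefore $v_1,\dots,v_q$ form a
clique.
\end{proof}

\Cref{lem:unique,lem:clique} together prove \cref{thm:paths}.

\section{From Prescribed Paths to Highway Dimension and Shortest Path Cover}
\label{sec:hd}

We now derive the main result.

\mainThm*

The theorem follows by applying the next lemma to the instances of
\cref{thm:paths} and replacing $k$ with~$k+1$.

\begin{lemma}\label{lem:isolate}
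Let $G$ be a graph with at least one edge and positive integer edge lengths, and
let $\cQ$ be a family of unique shortest paths in~$G$. In polynomial time one
can compute a number $r$ and a graph $G'$ of radius $2r$ with unique shortest
paths, on which both \hd and \spc have value $\tau(\cQ)+1$.
\end{lemma}

\begin{proof}
We build $G'$ in three steps.

\emph{Step 1: breaking ties.} Number the edges of $G$ from $1$ to $\mu$, and
change the length $w$ of the $i$-th edge to $2^{\mu}w+2^{i-1}$. The added terms
sum to less than $2^\mu$, so the paths of $\cQ$ remain shortest paths. The
length of a path modulo $2^\mu$ now determines its edge set. Thus two paths with
the same first vertex and the same length are equal.

\emph{Step 2: extending the paths of $\cQ$ to a common length.} Let $L$ be three
times the total length of all edges. For each $Q\in\cQ$, choose an endpoint
$s_Q$ and attach a new leaf $s'_Q$ to it by an edge of length
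$L-\ell(Q)\ge 2L/3$. Call the resulting graph $G^+$, and let $Q^+$ be $Q$
extended by its new edge. Shortest paths in $G^+$ are still unique, and each
$Q^+$ is one of them. A path of $G^+$ is shorter than $L$ if it has no new edge,
and longer than $L$ if it has two. A path whose only new edge is $s'_Qs_Q$ has
length $L$ exactly if it continues from $s_Q$ along a path of length $\ell(Q)$,
and by Step~1 the only such path is~$Q$. Hence the paths of length $L$ in $G^+$
are exactly the paths~$Q^+$.

\emph{Step 3: bypassing longer paths.} Let $r=L-1$, and note that $r<L\le 2r$.
To obtain $G'$, join a new vertex $\psi$ to every vertex of $G^+$ by an edge of
length $L/2+1/4$, and attach a new leaf $\psi'$ to $\psi$ by an edge of
length~$2r$. Between two vertices of $G^+$, the shortest route through $\psi$
has two edges and length $L+1/2$. All lengths in $G^+$ are integers, so a path
of $G^+$ is a shortest path of $G'$ if and only if it is a shortest path of
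$G^+$ and has length at most~$L$. No ties arise, and the shortest path from
$\psi$ to any other vertex is a single edge. So shortest paths in $G'$ are
unique. As $L$ is the only integer in $(r,L]$, Step~2 shows that
\begin{equation}\label{eq:isolate}
\text{the paths of $\cP_r$ in $G'$ that avoid $\psi$ are exactly the paths $Q^+$
with $Q\in\cQ$.}
\end{equation}

We claim that $\tau(\cP_r)=\tau(\cQ)+1$. If $X$ hits $\cQ$, then $X\cup\{\psi\}$
hits $\cP_r$ by~\eqref{eq:isolate}. Conversely, a set that hits $\cP_r$ contains
$\psi$ or $\psi'$, because the edge $\psi\psi'$ belongs to~$\cP_r$. Deleting
these vertices from the set and replacing each $s'_Q$ in it by $s_Q$ gives a
strictly smaller set, which hits $\cQ$ by~\eqref{eq:isolate}.

Finally, $B_{2r}(\psi)$ contains all of $G'$, while $\psi'$ has distance at
least $2r$ from every other vertex. So $G'$ has radius exactly~$2r$. Moreover,
the maxima in the definitions of \spc and \hd are both attained at $v=\psi$, and
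hence both problems have value~$\tau(\cP_r)$.
\end{proof}

\begin{remark}
Step~1 produces lengths that are exponential but have polynomially many bits, as
do the lengths in~\cite{BDFGZ22}. If ties in $G'$ are allowed, polynomially
bounded lengths suffice for \cref{thm:main}. To see this, let
$\cQ=\{Q_1,\dots,Q_z\}$, let $D$ be one more than the total edge length of~$G$,
and let $L=2(z+1)D$. In place of Steps~1 and~2, attach leaves to the two ends of
each $Q_i$, by a long edge of length $L/2+iD$ and a short edge of length
$L/2-iD-\ell(Q_i)$. Paths with at most one new edge or with two short ones are
shorter than~$L$, and paths with two long ones are longer. If a path $P$ of $G$
joins the long edge of $Q_i$ to the short edge of $Q_j$, the total length is
$L+(i-j)D+\ell(P)-\ell(Q_j)$. This equals $L$ only for $i=j$ and $P=Q_i$. The
proof then continues with Step~3, and multiplying $r$ and all lengths by $4$
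makes the lengths integral.
\end{remark}

\section{A Lower Bound under ETH}

The same construction gives our last result.

\ethThm*

\begin{proof}
In \pname{Partitioned Subgraph Isomorphism} we are given a graph $H$ with a
vertex partition $V_1,\dots,V_q$ and a pattern graph $F$ on $\{1,\dots,q\}$ with
$p$ edges. The task is to find vertices $v_i\in V_i$ such that $v_iv_j\in E(H)$
for all $ij\in E(F)$. Marx~\cite{Marx10} proved that, unless ETH fails, no
algorithm solves this problem in time $g(F)\cdot|V(H)|^{o(p/\log p)}$ for any
function~$g$.

We may assume that $F$ has no isolated vertices, so that $q\le 2p$. Carry out
the construction of \cref{sec:paths}, but create the class $E_{ij}$ and the
cycles $C_{ij}$ and $C_{ji}$ only for $ij\in E(F)$. The proofs of
\cref{lem:unique,lem:clique} apply unchanged, and show that the instance has a
solution if and only if $\tau(\cQ)\le q+5p$. \Cref{lem:isolate} then yields, in
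polynomial time, equivalent instances of \hd and \spc with parameter
$q+5p+1=\Theta(p)$. An algorithm with the stated running time would therefore
contradict Marx's bound.
\end{proof}

\end{document}
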